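# A SHORT PROOF OF THE ORACLE PROPERTY OF BRIDGE ESTIMATORS

Claude

*Autonomous unpublished manuscript*

Huang, Horowitz and Ma [*Ann. Statist.* **36** (2008) 587–613] showed that the bridge estimator with exponent $0<\gamma<1$ has the oracle property in linear models of growing dimension. We give a short, self-contained proof of their theorem under weaker conditions. The objective function is compared once with its value at the oracle least squares estimator. The resulting inequality yields both the selection of variables and the limiting distribution. The proof needs no preliminary consistency or rate of convergence for the bridge estimator, and it never differentiates the penalty. Its probabilistic content is Markov's inequality and the central limit theorem.

**1. Introduction.** Let the data follow the linear model

$$Y=X\beta_0+\varepsilon,$$

where $X$ is a nonrandom $n\times p_n$ matrix, the errors $\varepsilon_1,\dots,\varepsilon_n$ are i.i.d., and some components of $\beta_0$ vanish. Given $\gamma>0$ and $\lambda_n>0$, a bridge estimator [Frank and Friedman (1993)] is a global minimizer $\widehat\beta_n$ of

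$$L_n(\beta)=\|Y-X\beta\|^2+\lambda_n\sum_{j=1}^{p_n}|\beta_j|^\gamma, \tag{1}$$

where $\|\cdot\|$ is the Euclidean norm. The estimator has the oracle property [Fan and Li (2001)] if it finds the zero coefficients with probability tending to one and estimates the others, to first order, as least squares would in the true submodel.

Knight and Fu (2000) obtained the limiting distribution of $\widehat\beta_n$ in fixed dimension. Huang, Horowitz and Ma (2008), hereafter HHM, established the oracle property for $0<\gamma<1$ when $p_n$ may diverge. Their argument has four stages: consistency, a rate of convergence obtained by peeling, a local analysis of $L_n$ at that rate, and an expansion of the stationarity equation. Fan and Peng (2004) also proceed from a rate to selection and then to normality. For the group bridge, Huang, Ma, Xie and Zhang (2009) obtain the rate more directly, from a global bound on increments of the penalty, and then use it with the Karush–Kuhn–Tucker conditions. Our Lemma 1 is a version of their bound.

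Two other lines of work are close to ours. First, Chen, Xu and Ye (2010) proved, from second-order optimality conditions, that the nonzero coordinates of a minimizer of (1) cannot be small. Chen, Ge, Wang and Ye (2014) read this as a minimum penalty per nonzero coordinate and bounded the size of the support by comparison with $L_n(0)$. Our Lemma 2 is this known bound, with a different constant and a derivative-free proof. Similar bounds have been used for selection by Zheng, Fan and Lv (2014), with hard-thresholding and $L_0$ penalties, and by Ghosh, Gupta and Ghosh (2026), with an adaptive logarithmic penalty. Second, Kim, Choi and Oh (2008) showed that the global minimizer for the SCAD penalty coincides with the oracle least squares estimator under suitable conditions. Zhang and Zhang (2012) give a general theory of global minimizers for concave penalties.

Our contribution is to combine these ideas so that one inequality replaces all four stages. The inequality is $L_n(\widehat\beta_n)\le L_n(\widetilde\beta_n)$, where $\widetilde\beta_n$ is the oracle least squares estimator. It shows that the total penalty spent on irrelevant covariates is less than the price of a single nonzero coordinate, so none of them is selected. The noise term in the same inequality then vanishes by orthogonality, and what remains says that $\widehat\beta_n$ and $\widetilde\beta_n$ are asymptotically equivalent.

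Section 2 gives the conditions and the results, Section 3 contains some remarks, and Section 4 contains the proofs.

**2. Consistency and oracle property.** Order the covariates so that $\beta_0=(\beta_{10}',0')'$, where $\beta_{10}$ holds the $k_n\ge1$ nonzero coefficients, and put $m_n=p_n-k_n$. Partition $X=(X_1,X_2)$ and $\widehat\beta_n=(\widehat\beta_{1n}',\widehat\beta_{2n}')'$ in the same way, and let $w_i'$ be the $i$th row of $X_1$. Set

$$\Sigma_n=n^{-1}X'X,\qquad \Sigma_{1n}=n^{-1}X_1'X_1 .$$

Write $\rho_{1n}$ for the least eigenvalue of $\Sigma_n$, and $\tau_{1n}$, $\tau_{2n}$ for the least and greatest eigenvalues of $\Sigma_{1n}$.

Each column of $X$ is scaled to have squared norm $n$, so $\rho_{1n}\le1$. HHM also center the columns and the response. With centered columns, centering $Y$ changes $L_n$ by a term free of $\beta$, so their setting is included. A minimizer exists because $L_n$ is continuous and coercive, and $\widehat\beta_n$ may be any measurable choice of one.

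The conditions of HHM are as follows.

(A1) The errors are i.i.d., with $\mathrm E\varepsilon_i=0$ and $\mathrm E\varepsilon_i^2=\sigma^2\in(0,\infty)$.

(A2) (a) $\rho_{1n}>0$; (b) $(p_n+\lambda_nk_n)/(n\rho_{1n})\to0$.

(A3) (a) $\lambda_n(k_n/n)^{1/2}\to0$; (b) $\lambda_nn^{-\gamma/2}(\rho_{1n}/\sqrt{p_n})^{2-\gamma}\to\infty$.

(A4) $b_0\le|\beta_{0j}|\le b_1$ for $j\le k_n$, with fixed $b_0,b_1\in(0,\infty)$.

(A5) (a) $\tau_1\le\tau_{1n}\le\tau_{2n}\le\tau_2$, with fixed $\tau_1,\tau_2\in(0,\infty)$; (b) $n^{-1/2}\max_i\|w_i\|^2\to0$.

The oracle property needs less. For $0<\gamma<1$, define

$$\Lambda_n=\lambda_n(\lambda_n/n)^{\gamma/(2-\gamma)}=(\lambda_nn^{-\gamma/2})^{2/(2-\gamma)} .$$

Up to a constant, this is the price of a nonzero coordinate. We use only the following conditions.

(B1) Conditions (A1) and (A2)(a) hold, as do the lower bounds in (A4) and (A5)(a).

(B2) (a) $\lambda_n(k_n/n)^{1/2}\to0$; (b) $(m_n+\rho_{1n}^{-1})/\Lambda_n\to0$; (c) $n^{-1}\max_i\|w_i\|^2\to0$.

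These follow from (A1) to (A5), and only (B2)(b) needs checking. Raising (A3)(b) to the power $2/(2-\gamma)$ gives $p_n\rho_{1n}^{-2}/\Lambda_n\to0$. Since $\rho_{1n}\le1$ and $m_n+1\le p_n$, we have $m_n+\rho_{1n}^{-1}\le p_n\rho_{1n}^{-2}$.

The first result is Theorem 1 of HHM. We include it because it too has a short proof. It is not used in proving the oracle property.

THEOREM 1 (Consistency). *Let $\gamma>0$, and assume* (A1), (A2), (A3)(a) *and* (A4). *Then $\|\widehat\beta_n-\beta_0\|=O_p(\min\{h_n,h_n'\})$, where*

$$h_n=\rho_{1n}^{-1}(p_n/n)^{1/2},\qquad h_n'=\{(p_n+\lambda_nk_n)/(n\rho_{1n})\}^{1/2}.$$

Let $\widetilde\beta_{1n}=(X_1'X_1)^{-1}X_1'Y$, so that the oracle least squares estimator is $\widetilde\beta_n=(\widetilde\beta_{1n}',0')'$. Our main result contains Theorem 2 of HHM.

THEOREM 2 (Oracle property). *Let $0<\gamma<1$. Under* (B1) *and* (B2), *and hence under* (A1) *to* (A5), *the following hold.*

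(i) $\mathrm P(\widehat\beta_{2n}=0)\to1$.

(ii) *$\|X_1(\widehat\beta_{1n}-\widetilde\beta_{1n})\|\to0$ in probability. Moreover, for any nonzero $\alpha_n\in\mathbb R^{k_n}$ and $s_n^2=\sigma^2\alpha_n'\Sigma_{1n}^{-1}\alpha_n$,*

$$n^{1/2}s_n^{-1}\alpha_n'(\widehat\beta_{1n}-\beta_{10})=n^{-1/2}s_n^{-1}\sum_{i=1}^n\varepsilon_i\alpha_n'\Sigma_{1n}^{-1}w_i+o_p(1)\to_DN(0,1), \tag{2}$$

*and the remainder is $o_p(1)$ uniformly in $\alpha_n$.*

Theorem 2 dispenses with (A2)(b) and with the upper bounds $b_1$ and $\tau_2$. It also tolerates more collinearity. For example, take $\gamma=1/2$, $k_n$ bounded and $\lambda_n=n^{7/16}$, so that $\Lambda_n=n^{1/4}$. Condition (A3)(b) then requires $p_n\rho_{1n}^{-2}=o(n^{1/4})$, whereas (B2)(b) requires only $m_n+\rho_{1n}^{-1}=o(n^{1/4})$.

**3. Concluding remarks.** The proof of Theorem 2 is essentially nonasymptotic. It exhibits an event, with an explicit probability bound, on which every global minimizer has $\widehat\beta_{2n}=0$ and satisfies the error bound (8) below. Only the final normal approximation uses more than the means and covariances of the errors.

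The proof also settles a point left implicit in Lemma 2 of HHM. Their bounds (11) and (12) on the adverse terms do not shrink with the null block of the parameter, while the penalty term (13) does. That argument therefore needs a supplement when the null block is nonzero but very small. Lemma 2 below excludes such values.

We have assumed throughout that $X$ has full column rank. The marginal bridge estimator that HHM propose for $p_n>n$ is a different procedure and is not treated here.

**4. Proofs.** We drop the subscript $n$ and write $\rho=\rho_{1n}$. Let $H$ and $H_1$ be the orthogonal projections onto the column spaces of $X$ and $X_1$.

LEMMA 1. *If $0<\gamma<1$ and $s\ne0$, then $|s|^\gamma-|t|^\gamma\le|s|^{\gamma-1}|s-t|$ for all real $t$.*

PROOF. If $|t|\ge|s|$, the left side is at most zero. Otherwise $|t/s|^\gamma\ge|t/s|$, so the left side is at most $|s|^{\gamma-1}(|s|-|t|)$. $\square$

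PROOF OF THEOREM 1. Put $u=\widehat\beta-\beta_0$, so that $\|u\|\le(n\rho)^{-1/2}\|Xu\|$. From $L(\widehat\beta)\le L(\beta_0)$,

$$\|Xu\|^2\le2\|H\varepsilon\|\,\|Xu\|+\lambda\sum_{j\le k}(|\beta_{0j}|^\gamma-|\widehat\beta_j|^\gamma).$$

The last term is at most $\lambda kb_1^\gamma$. It is also at most $C\lambda k^{1/2}\|u\|$, with $C=b_0^{\gamma-1}$ if $\gamma<1$ (by Lemma 1) and $C=\gamma b_1^{\gamma-1}$ if $\gamma\ge1$ (by convexity). Solving the two resulting inequalities gives

$$\|Xu\|\le2\|H\varepsilon\|+\min\{(\lambda kb_1^\gamma)^{1/2},\ C\lambda(k/n)^{1/2}\rho^{-1/2}\}.$$

Divide by $(n\rho)^{1/2}$ and use $\mathrm E\|H\varepsilon\|^2=\sigma^2p$. The first entry of the minimum gives $\|u\|=O_p(h')$. The second gives $\|u\|=O_p(h)$, by (A3)(a) and $\rho\le1\le p$. $\square$

LEMMA 2. *Let $0<\gamma<1$ and $c_\gamma=(1-2^{\gamma-1})^{\gamma/(2-\gamma)}$. Every nonzero coordinate $t$ of a global minimizer of $L$ satisfies $\lambda|t|^\gamma\ge c_\gamma\Lambda$.*

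PROOF. Neither doubling the coordinate nor setting it to zero can decrease $L$. If it is the $j$th coordinate and $e_j$ is the $j$th unit vector, then

$$0\le L(\widehat\beta+te_j)+L(\widehat\beta-te_j)-2L(\widehat\beta)=2nt^2-(2-2^\gamma)\lambda|t|^\gamma .$$

Thus $|t|^{2-\gamma}\ge(1-2^{\gamma-1})\lambda/n$. Raise this to the power $\gamma/(2-\gamma)$ and multiply by $\lambda$. $\square$

PROOF OF THEOREM 2. By (B2)(c), $k=n^{-1}\sum_i\|w_i\|^2=o(n)$. Hence

$$\mathrm E\|\widetilde\beta_1-\beta_{10}\|^2=\sigma^2\operatorname{tr}(X_1'X_1)^{-1}\le\sigma^2k/(n\tau_1)\to0. \tag{3}$$

By Markov's inequality, the event $A=\{\min_{j\le k}|\widetilde\beta_j|\ge b_0/2\}$ has probability tending to one. Define

$$d=\widehat\beta-\widetilde\beta,\qquad \xi=(H-H_1)\varepsilon,\qquad \delta=\tfrac12(b_0/2)^{\gamma-1}\lambda(k/n)^{1/2},$$

and let $d_1=\widehat\beta_1-\widetilde\beta_1$. Then $X_1'\xi=0$ and $\mathrm E\|\xi\|^2=\sigma^2m$, and $\delta\to0$ by (B2)(a).

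The oracle residual is $Y-X\widetilde\beta=(I-H_1)\varepsilon$, and its projection onto the column space of $X$ is $\xi$. So $L(\widehat\beta)\le L(\widetilde\beta)$ reads

$$\|Xd\|^2+\lambda\sum_{j>k}|\widehat\beta_j|^\gamma\le2\xi'Xd+\lambda\sum_{j\le k}(|\widetilde\beta_j|^\gamma-|\widehat\beta_j|^\gamma). \tag{4}$$

On $A$, Lemma 1 and the Cauchy–Schwarz inequality turn this into

$$\|Xd\|^2+\lambda\sum_{j>k}|\widehat\beta_j|^\gamma\le2\xi'Xd+2\delta n^{1/2}\|d_1\|. \tag{5}$$

Both parts of the theorem come from (5).

(i) Since $n^{1/2}\|d_1\|\le\rho^{-1/2}\|Xd\|$, the right side of (5) is at most $2(\|\xi\|+\delta\rho^{-1/2})\|Xd\|$. Using $2xy-y^2\le x^2$, we find that on $A$,

$$\lambda\sum_{j>k}|\widehat\beta_j|^\gamma\le(\|\xi\|+\delta\rho^{-1/2})^2\le2\|\xi\|^2+2\delta^2/\rho. \tag{6}$$

Let $B$ be the event that the right side of (6) is less than $c_\gamma\Lambda$. By Lemma 2, $\widehat\beta_2=0$ on $A\cap B$. By Markov's inequality and (B2)(b),

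$$\mathrm P(B^c)\le\frac{2(\sigma^2m+\delta^2/\rho)}{c_\gamma\Lambda}\to0. \tag{7}$$

This proves (i).

(ii) On $A\cap B$ we have $Xd=X_1d_1$, so $\xi'Xd=0$. Since $n^{1/2}\|d_1\|\le\tau_1^{-1/2}\|X_1d_1\|$, inequality (5) gives

$$\|X_1d_1\|\le2\delta\tau_1^{-1/2}\to0. \tag{8}$$

This is the first assertion of (ii).

For the second, put $v=n^{-1/2}s^{-1}\Sigma_1^{-1}\alpha$ and $a=X_1v$. Then $\|a\|=1/\sigma$ and $a'X_1=n^{1/2}s^{-1}\alpha'$. Also $X_1(\widetilde\beta_1-\beta_{10})=H_1\varepsilon$ and $H_1a=a$. Therefore

$$n^{1/2}s^{-1}\alpha'(\widehat\beta_1-\beta_{10})=a'\varepsilon+a'X_1d_1 .$$

The first term is the leading term in (2). The second is bounded in absolute value by $\|X_1d_1\|/\sigma$, which does not depend on $\alpha$ and is $o_p(1)$ by (8).

Finally, $a'\varepsilon$ has mean zero and variance one. Since $a_i=w_i'v$ and $n\tau_1\|v\|^2\le\|a\|^2$, condition (B2)(c) gives

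$$\max_ia_i^2\le\frac{\max_i\|w_i\|^2}{n\tau_1\sigma^2}\to0 .$$

For each $\eta>0$, the Lindeberg sum of the variables $a_i\varepsilon_i$ is thus at most

$$\sigma^{-2}\,\mathrm E\bigl[\varepsilon_1^2\,1\{|\varepsilon_1|\max_i|a_i|>\eta\}\bigr]\to0 .$$

The Lindeberg–Feller theorem gives $a'\varepsilon\to_DN(0,1)$, which proves (2). $\square$
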